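# Free genus and tunnel number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the free genus of a knot agrees, up to universal constant factors, with the sum of its genus and its tunnel number. We also give an exact formula for the free genus, and an algorithm which computes it for hyperbolic knots.

## §0 Introduction

Let $K$ be a non-trivial knot in $S^3$, with exterior $E$ and genus $g(K)$. For a Seifert surface $S$ of $K$, write $X_S$ for $S^3\setminus\operatorname{int}N(S)$. This is also $E|S$, the result of cutting $E$ along $S$. One calls $S$ *free* when $X_S$ is a handlebody. The least genus of a free Seifert surface is the *free genus* $g_f(K)$.

The *tunnel number* $t(X)$ of a compact, connected, orientable 3-manifold with boundary is the least number of disjoint properly embedded arcs whose exterior in $X$ is a handlebody. If $X$ is disconnected we add over its components. As usual, $t(K)=t(E)$.

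In Problem 1.20 of Kirby's list [Ki], Giffen and Siebenmann ask which knots have an incompressible free Seifert surface, and how the free genus is related to other knot invariants. This paper is about the second question. Moriah [Mo] and Livingston [Lv] showed that doubled knots can have large free genus, so $g$ does not bound $g_f$. Kobayashi and Kobayashi [KK] and Brittenham [Br] showed that $g_f$ can be far smaller than the canonical genus. Ozawa [Oz] proved that $g_f$ is additive under connected sum.

There are two well-known obstructions to small free genus, namely $g\le g_f$ and $t\le 2g_f$. Our main result says that, up to constants, there are no others.

**Theorem 1.** *For every non-trivial knot $K$,*
$$\max\{\,g(K),\ t(K)/2\,\}\ \le\ g_f(K)\ \le\ 11\,g(K)+28\,t(K)-5 .$$

In particular, the genus and the bridge number together bound the free genus. Neither term on the right can be dropped, as torus knots and doubled knots show. No such bound holds for the canonical genus: the knots of [Br] have $g=1$, $t\le2$, and unbounded canonical genus.

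There is also an exact relation, and it leads to an algorithm.

**Theorem 2.** *The free genus of $K$ is the minimum of $g(S)+t(X_S)$ over the incompressible Seifert surfaces $S$ of $K$.*

**Theorem 3.** *There is an algorithm which computes the free genus of a hyperbolic knot.*

The main work is to bound $t(X_S)$ in terms of $t(K)$ and $g(S)$. Inequalities of this kind are due to Johannson [Jo], for closed surfaces, and to Schultens [Sc2]. We follow her in cutting up a strongly irreducible generalized Heegaard splitting. Her inequality contains the number of non-parallel essential annuli of the cut manifold. We avoid that term by counting annuli inside the compression bodies instead.

Theorems 1 and 2 hold for all knots. We do not obtain an algorithm for arbitrary satellite knots; the last section explains what is missing.

## §1 Tubing and compressing

We use two facts about tunnel numbers.

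**(T1)** If $X$ is connected, has boundary, and has a handle decomposition with $h_i$ handles of index $i$, then $t(X)\le h_2-h_3$. To see this, cancel the 3-handles against 2-handles and drill out the co-cores of the remaining 2-handles.

**(T2)** If $X$ is irreducible and $D$ is a compressing disk for $\partial X$, then $t(X|D)=t(X)$. By Haken's lemma for disks [CG, Lemma 1.1], $D$ can be isotoped to meet a minimal Heegaard surface in one curve, and to miss a complete disk system of each side. Cutting along $D$ then gives $t(X|D)\le t(X)$. The other inequality holds because $X$ is $X|D$ with a 1-handle attached.

Note that a submanifold of $S^3$ with connected boundary is irreducible. For a Seifert surface $S$, set $\varphi(S)=g(S)+t(X_S)$.

**Proposition 1.** *For every Seifert surface $S$ of $K$, there is a free Seifert surface of genus $\varphi(S)$.*

**Proof:** Choose $t(X_S)$ arcs in $X_S$ whose exterior $H$ is a handlebody. Since $\partial X_S$ is connected, we can move all their endpoints to the positive side of $S$. Tubing $S$ along the arcs gives an orientable surface $F$ of genus $\varphi(S)$. The insides of the tubes are 1-handles attached to $H$ on the negative side of $S$, and $X_F$ is the union of $H$ with these handles. ∎

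**Proposition 2.** *Let $S'$ be obtained by compressing $S$ along a disk $D$ and discarding the closed component, if there is one. Then $\varphi(S')\le\varphi(S)$.*

**Proof:** Let $X'$ be the exterior of the compressed surface, before anything is discarded. It is obtained from $X_S|D$ by attaching a 2-handle, namely the region between the two copies of $D$. By (T2),
$$t(X')\le t(X_S)+1 .$$
If $\partial D$ does not separate $S$, then $X'=X_{S'}$ and the genus has dropped by one, so we are done.

Otherwise there is a closed component $Q$, of genus $h=g(S)-g(S')$. Then $X'=X''\sqcup Y$, where $Y$ is the side of $Q$ which does not contain $S'$, and $X_{S'}=X''\cup_Q Y$.

The manifold $Y$ is a handlebody of genus $h+t(Y)$ with $t(Y)$ 2-handles attached. Turning this decomposition upside down, we attach $Y$ to $X''$ using $t(Y)$ 1-handles, $h+t(Y)$ 2-handles and one 3-handle. By (T1),
$$t(X_{S'})\le t(X'')+t(Y)+h-1\le t(X_S)+h .\qquad ∎$$

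**Proof of Theorem 2:** Proposition 1 gives $g_f(K)\le\varphi(S)$ for all $S$. A free Seifert surface $F$ of least genus has $\varphi(F)=g_f(K)$. Compress it until it is incompressible, and apply Proposition 2 at each step. ∎

## §2 Surfaces in compression bodies

Our compression bodies $V$ are connected, and have no spheres in their boundary. Handlebodies are allowed. The *index* of $V$ is
$$\iota(V)=\tfrac12\big(\chi(\partial_-V)-\chi(\partial_+V)\big)\ \ge 0 .$$
It vanishes only for solid tori and products. If $\partial_-V\neq\emptyset$, then $V$ is $\partial_-V\times I$ with $\iota(V)$ 1-handles attached.

An incompressible annulus in $V$ is *spanning* if it joins $\partial_+V$ to $\partial_-V$. It is *returning* if its boundary lies in $\partial_+V$ and it is not parallel into $\partial_+V$.

We need three standard facts about an orientable incompressible surface $P$ properly embedded in $V$ (see [BO], [Sc1]).

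**(C1)** A component of $P$ which misses $\partial_+V$ is parallel into $\partial_-V$.

**(C2)** Suppose that every component of $P$ meets $\partial_+V$, and that $P$ has no $\partial$-compression towards $\partial_+V$. Then $P$ consists of disks and spanning annuli. Moreover, $V$ can be built from $\partial_-V\times I$ with 0- and 1-handles so that the annuli are vertical and miss the handles, while the disks are co-cores of 1-handles.

**(C3)** If $\partial P\subset\partial_+V$ and $P$ consists of annuli, then the components of $V|P$ are compression bodies, whose negative boundaries make up $\partial_-V$.

**Proposition 3.** *There are at most $5\,\iota(V)$ disjoint, pairwise non-parallel returning annuli in $V$.*

**Proof:** Suppose there are $u\ge1$ of them. Cut $V$ along them, and let $G$ be the dual graph, with first Betti number $\beta$. By (C3) the pieces are compression bodies, and their indices add up to $\iota=\iota(V)$.

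Call a piece *plain* if it is a solid torus on which the annuli are longitudinal. A plain piece has valence at least 3 in $G$. Valence 1 would give an annulus parallel into $\partial_+V$. Valence 2 would give two parallel annuli, or would make $V$ an $I$-bundle over a torus or Klein bottle with $\partial V=\partial_+V$.

Let $b=|\partial_-V|$. The other pieces are of three kinds:

- at most $\iota$ pieces of positive index;
- at most $b$ products;
- some number $w$ of solid tori, around which the annuli wind $p_1,\dots,p_w\ge2$ times.

Let $s\le \iota+b+w$ be the number of these pieces, and $q$ the number of plain ones. From $u=s+q-1+\beta$ and $2u\ge s+3q$ we get
$$u\le 2s+3\beta-3 .$$

Killing the groups of the components of $\partial_-V$ turns $\pi_1(V)$ into a free group of rank $\iota+1-b$. Now kill also the cores of the annuli, and the groups of all pieces other than the $w$ solid tori. The result is
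$$F_\beta * \mathbb Z/p_1*\dots*\mathbb Z/p_w .$$
By Grushko's theorem, $\beta+w\le\iota+1-b$. Therefore
$$u\le 2\iota+2b+3(\beta+w)-3\le5\iota .\qquad ∎$$

A *face* of $V|P$ is a component of $\partial V|\partial P$. The faces in $\partial_\pm V$ make up a surface which we denote by $\partial_\pm V|P$.

**Proposition 4.** *Let $P\subset V$ be incompressible and without disk components, and suppose that every component of $P$ meets $\partial_+V$. Let $m$ be the sum of the first Betti numbers of the components of $P$ other than spanning annuli.*

*(a) $V|P$ can be built from $(\partial_-V|P)\times I$ with 0- and 1-handles.*

*(b) $V|P$ can be built from $(\partial_+V|P)\times I$ with handles satisfying $h_2-h_3\le\iota(V)+m$.*

**Proof:** Perform $\partial$-compressions of $P$ towards $\partial_+V$ for as long as possible. This produces a surface $P_0$ as in (C2). Let $d$ be the number of disks in $P_0$.

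Cutting a surface along an essential arc does not increase the sum of its first Betti number and its number of disk components. A spanning annulus has no $\partial$-compression towards $\partial_+V$, so those of $P$ survive in $P_0$. Hence $d\le m$.

By (C2), statement (a) holds for $P_0$. Dually, $V|P_0$ is built from $(\partial_+V|P_0)\times I$ with 2- and 3-handles, and for these
$$h_2-h_3=\chi(V|P_0)-\chi(\partial_+V)=\iota(V)+d .$$

Finally, isotope $P$ so that it coincides with a copy of $P_0$ outside a collar of $\partial_+V$. Inside the collar it has one saddle for each $\partial$-compression, and no other critical points. As we sweep across the collar, in either direction, each saddle adds a 1-handle to the complement of $P$ on one side, and does not change the complement on the other side. So the collar contributes only 1-handles, and both statements follow. ∎

## §3 Few tunnels imply small free genus

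**Proposition 5.** *If $S$ is an incompressible Seifert surface of genus $g$ for $K$, then*
$$t(X_S)\le 28\,t(K)+5(2g-1).$$

**Proof:** Write $t=t(K)$.

*Positioning $S$.* Untelescope a Heegaard splitting of $E$ of genus $t+1$, as in [ST]. This cuts $E$ along strongly irreducible *thick* surfaces and incompressible *thin* surfaces into compression bodies, none of which is a product.

Call a body *lower* if it comes from the 0- and 1-handles of the splitting, and *upper* otherwise. Each thick surface is $\partial_+$ of one body of each kind. Each thin surface lies in $\partial_-$ of one body of each kind, and $\partial E$ lies in an upper body. The bodies can be ordered so that each lower body meets its predecessors along $\partial_-$, and each upper body meets its predecessors along $\partial_+$. Untelescoping preserves the total index, so
$$\sum_{V\text{ lower}}\iota(V)=\sum_{V\text{ upper}}\iota(V)=t .\tag{1}$$

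An incompressible surface can be isotoped to meet the thick and thin surfaces only in curves which are essential in both surfaces [Sc1]. Put $S$ in such a position, with as few curves as possible, and let $P_V=S\cap V$.

Each $P_V$ is incompressible and has no disk components. No component of $P_V$ is parallel into $\partial V$. Indeed, $S$ is not parallel into $\partial E$, and any other parallelism could be used to remove curves of intersection. By (C1), every component of $P_V$ meets $\partial_+V$. So every component is a spanning annulus, a returning annulus, or a surface of negative Euler characteristic, and
$$\sum_V|\chi(P_V)|=2g-1 .\tag{2}$$

*Slabs and chains.* A *slab* is a component of some $V|P_V$ of the form $A\times I$, where $A\times0$ and $A\times 1$ are distinct annulus components of $P_V$ and $\partial A\times I\subset\partial V$. A slab has two faces.

By Proposition 3, the returning annuli of $P_V$ fall into at most $5\iota(V)$ parallel families. The region between consecutive members of a family is a slab, since any component of $P_V$ inside it would belong to the family or be parallel into $\partial V$.

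Glue the slabs together along their common faces, and call the resulting components *chains*. A chain cannot close up, because $S$ has no closed component. So each chain is of the form (annulus)$\times I$, and has two end faces. Neither end lies in $\partial E$, because $\partial S$ is connected. We have no bound on the number of slabs, but we can bound the number of chains.

Call a pair $(V,A)$ *exceptional* if $A$ is an annular face of $V|P_V$ and the component of $V|P_V$ containing $A$ is not a slab. Each end of a chain gives an exceptional pair, by looking at the body on its other side, and distinct ends give distinct pairs. We count the exceptional pairs for a fixed $V$ in three cases.

1. *A curve of $\partial A$ lies on a component $Q$ of $P_V$ with $\chi(Q)<0$.* We have $|\partial Q|\le3|\chi(Q)|$, and each curve has two sides. This gives at most $6|\chi(P_V)|$ pairs.

2. *A curve of $\partial A$ lies on a returning annulus.* Then $A$ lies on one of the two outer sides of a family. This gives at most four pairs for each family, and so at most $20\,\iota(V)$ in all.

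3. *Both curves of $\partial A$ lie on spanning annuli.* Let $\mathcal A$ be the union of the spanning annuli of $P_V$. Write $V$ as $\partial_-V\times I$ with $\iota(V)$ 1-handles, so that $\mathcal A$ is vertical and misses the handles. Let $C$ be the component of $V|\mathcal A$ containing $A$.

   Suppose $C$ contains no handle. Then $C\cong A\times I$. Its sides are distinct annuli, because $V$ is not a product. It contains no other component of $P_V$, since such a component would be parallel into $\partial V$. So $C$ is a slab, which is excluded.

   Hence $C$ contains a handle, and $C\cap\partial_+V$ is connected with negative Euler characteristic. It follows that $A\subset\partial_-V$, and that a handle has a foot on $A\times I$. This gives at most $2\iota(V)$ pairs.

Adding over $V$ with (1) and (2), and dividing by two, we find that the number $c$ of chains satisfies
$$c\le 22\,t+3(2g-1).\tag{3}$$

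*Drilling.* In each slab which lies between returning annuli of an upper body, drill out one $I$-fiber. Call the resulting submanifold $X^*\subset X_S$. We build $X^*$ one body at a time, in the order described above.

By Proposition 4(a), the lower bodies contribute only 0- and 1-handles.

For an upper body $V$, let $P_V'$ be obtained from $P_V$ by keeping just one annulus of each returning family. Then $V\cap X^*$, with its faces, is the disjoint union of a copy of $V|P'_V$ and the drilled slabs. A drilled slab is built from a collar of its two faces with a single 1-handle. A component $Q$ of $P'_V$ with $\chi(Q)<0$ has first Betti number at most $2|\chi(Q)|$. So by Proposition 4(b), the contribution of $V$ to $h_2-h_3$ is at most
$$\iota(V)+5\iota(V)+2|\chi(P_V)|.$$
Using (T1), (1) and (2), we conclude that
$$t(X^*)\le6\,t+2(2g-1).\tag{4}$$

Most of the drilling was unnecessary. In each chain which contains drilled fibers, choose one of them. Let $X^1$ be $X_S$ with only the chosen fibers drilled out, so that $t(X_S)\le t(X^1)+c$.

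In the base annulus of a chain, join each of the other drilled points to the chosen hole by disjoint arcs. The rectangles lying over these arcs show that the remaining fibers are simultaneously parallel into $\partial X^1$. So $X^*$ is $X^1$ with 1-handles attached, and $t(X^1)=t(X^*)$ by (T2). With (3) and (4), this gives
$$t(X_S)\le t(X^*)+c\le28\,t+5(2g-1).\qquad ∎$$

**Proof of Theorem 1:** A Seifert surface of minimal genus is incompressible. Propositions 1 and 5 therefore give
$$g_f(K)\le g(K)+28\,t(K)+5(2g(K)-1),$$
which is the upper bound.

Clearly $g(K)\le g_f(K)$. If $F$ is free, then $E=X_F\cup(F\times I)$ is obtained from a handlebody by attaching one 1-handle and $2g(F)$ 2-handles. So $t(K)\le2g_f(K)$. ∎

## §4 The algorithm

To use Theorem 2 we must compute $t(X_S)$. Even for a hyperbolic knot, $X_S$ may contain essential annuli, so Lackenby's algorithm for simple manifolds [La] does not apply directly. (*Simple* means irreducible, $\partial$-irreducible, atoroidal and anannular.) We use instead two theorems of Li. Here $g(M)$ is the Heegaard genus of $M$.

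**(L1)** [Li2] There is an algorithm which determines the Heegaard genus of a closed, orientable, irreducible, atoroidal 3-manifold.

**(L2)** [Li1] Let $Y$ and $Z$ be compact, orientable and irreducible, with connected incompressible boundaries of the same genus $h\ge2$. Suppose that neither is an $I$-bundle. Then for all sufficiently complicated gluing maps $\psi$, and in particular for some $\psi$,
$$g(Y\cup_\psi Z)=g(Y)+g(Z)-h .$$

We will not need to know how complicated $\psi$ has to be.

**Proposition 6.** *There is an algorithm which, given an incompressible Seifert surface $S$ for a hyperbolic knot, computes $t(X_S)$.*

**Proof:** Use Haken's algorithms (see [Ma]) to cut $X_S$ along compressing disks until none remain. By (T2), it suffices to compute $t(Y)$ for each resulting piece $Y$ which is not a ball. The complement of $Y$ in $S^3$ is connected, so $\partial Y$ is connected and $Y$ is irreducible. Since $S^3$ contains no closed non-orientable surface, $Y$ is not an $I$-bundle.

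The group $\pi_1(Y)$ injects into $\pi_1(E)$. An incompressible torus in $Y$ would therefore be parallel to $\partial E$ in $E$. It would also miss $S$, so $S$ would lie in a collar of $\partial E$, which is impossible. Hence $Y$ contains no incompressible torus, and $\partial Y$ has genus $h\ge2$.

By [My] there is a simple manifold $Z$ with connected boundary of genus $h$. Simplicity is decidable, so we can find one by searching. For every gluing map $\psi$, the manifold $M_\psi=Y\cup_\psi Z$ is irreducible. It is also atoroidal, because an incompressible torus meeting $\partial Z$ minimally would lie in $Y$ or in $Z$, or would meet $Z$ in essential annuli. So (L1) computes $g(M_\psi)$.

Suppose that $Z$ has a Heegaard splitting of genus $n$. Attach $Y$ upside down, as in Proposition 2. This gives $M_\psi$ a handle decomposition with one 0-handle and $n+t(Y)$ 1-handles. Thus
$$t(Y)\ \ge\ g(M_\psi)-n .\tag{5}$$
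Since $g(Y)=t(Y)+h$, (L2) says that equality holds in (5) for $n=g(Z)$ and a suitable $\psi$.

Now run two searches in parallel. The first enumerates Heegaard splittings of $Z$ and simplicial gluing maps $\psi$, and records the lower bounds (5). The second enumerates Heegaard splittings of $Y$, and records the resulting upper bounds for $t(Y)$. Each search eventually records the true value. We stop when a lower bound equals an upper bound. ∎

**Proof of Theorem 3:** Seifert's algorithm, applied to a diagram of $K$, gives a free Seifert surface. Let $G$ be its genus. Only surfaces of genus at most $G$ can attain the minimum in Theorem 2.

Incompressible Seifert surfaces are $\partial$-incompressible, and $E$ is simple. In a simple manifold there are only finitely many isotopy classes of connected, two-sided, incompressible, $\partial$-incompressible surfaces of bounded Euler characteristic. Normal surface theory constructs a finite list containing all of them ([JO], [Ma, §6.3]).

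From this list we select the incompressible Seifert surfaces of genus at most $G$, using Haken's test for incompressibility. For each one we compute $g(S)+t(X_S)$ by Proposition 6. The least value is $g_f(K)$. ∎

## §5 Concluding remarks

Torus knots are fibered, so their free genus is their genus. By Ozawa's additivity theorem [Oz], we can therefore compute the free genus of any connected sum of hyperbolic knots and torus knots.

For general satellite knots, two steps of §4 need more work. There may be infinitely many incompressible Seifert surfaces of bounded genus, so one has to list them up to homeomorphism of $E$. Also, when $K$ has a companion of winding number zero, $X_S$ may contain an incompressible torus, and then (L1) does not apply.

**Question 1.** *Is the free genus of every satellite knot computable?*

We have made no attempt to optimize the constants in Theorem 1. The coefficient of $g(K)$ is of particular interest, since it measures the cost of freeing a surface when the tunnel number is small.

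**Question 2.** *Is $g_f(K)-g(K)$ bounded by a function of $t(K)$ alone?*

Finally, we have not answered the first question of Giffen and Siebenmann. A hyperbolic knot can have incompressible Seifert surfaces of unbounded genus, and nothing here bounds the genus of the smallest free one among them.

## References

[BO] F. Bonahon and J.-P. Otal, *Scindements de Heegaard des espaces lenticulaires*, Ann. Sci. École Norm. Sup. **16** (1983), 451–466.

[Br] M. Brittenham, *Free genus one knots with large volume*, Pacific J. Math. **201** (2001), 61–82.

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. **27** (1987), 275–283.

[JO] W. Jaco and U. Oertel, *An algorithm to decide if a 3-manifold is a Haken manifold*, Topology **23** (1984), 195–209.

[Jo] K. Johannson, *Topology and Combinatorics of 3-Manifolds*, Lecture Notes in Math. 1599, Springer, 1995.

[Ki] R. Kirby (ed.), *Problems in low-dimensional topology*, in Geometric Topology (Athens, GA, 1993), AMS/IP, 1997, 35–473.

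[KK] M. Kobayashi and T. Kobayashi, *On canonical genus and free genus of knot*, J. Knot Theory Ramifications **5** (1996), 77–85.

[La] M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. **8** (2008), 911–934.

[Li1] T. Li, *Heegaard surfaces and the distance of amalgamation*, Geom. Topol. **14** (2010), 1871–1919.

[Li2] T. Li, *An algorithm to determine the Heegaard genus of a 3-manifold*, Geom. Topol. **15** (2011), 1029–1106.

[Lv] C. Livingston, *The free genus of doubled knots*, Proc. Amer. Math. Soc. **104** (1988), 329–333.

[Ma] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, 2nd ed., Springer, 2007.

[Mo] Y. Moriah, *On the free genus of knots*, Proc. Amer. Math. Soc. **99** (1987), 373–379.

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. **49** (1993), 115–127.

[Oz] M. Ozawa, *Additivity of free genus of knots*, Topology **40** (2001), 659–665.

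[Sc1] J. Schultens, *Additivity of tunnel number for small knots*, Comment. Math. Helv. **75** (2000), 353–367.

[Sc2] J. Schultens, *Heegaard genus formula for Haken manifolds*, Geom. Dedicata **119** (2006), 49–68.

[ST] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. **164** (1994), 231–238.
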